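\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Feynman-Kac formula on semi-Dirichlet forms]{A short proof of the
Feynman-Kac formula on semi-Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Li and Ying identified the semi-Dirichlet form of a right process killed by an
exact multiplicative functional, assuming an inequality between the energy and
the bivariate Revuz measure $\nu$ of the functional. We give a short proof which
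does not need that assumption. The subprocess always satisfies the sector
condition, its form is $\cE(u,v)+\nu(u\otimes v)$, and the integrability
condition defining its domain is $\nu(|u|\otimes|u|)<\infty$. The theorem of Li
and Ying follows at once. The proof uses no dual process, no L\'evy system and no
structure theorem for multiplicative functionals.
\end{abstract}

\maketitle

\section{Introduction}

A Feynman-Kac formula describes how the energy of a Markov process changes when
the process is killed. If the killing is continuous, one adds the integral of
$uv$ against a smooth measure; see \cite{FOT,MR,Fi}. A general multiplicative
functional may also kill the process at its jumps, and the added term is then an
integral against a measure on pairs of points. These bivariate Revuz measures go
back to Sharpe \cite{Sh71}, and Ying \cite{Yi} used them to obtain the formula
for non-symmetric Dirichlet forms. For a semi-Dirichlet form the reference
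measure need not be excessive, so that no dual process is directly available.
This case was treated by Li and Ying \cite{LY}, and it is the subject of the
present paper.

We work in the setting of \cite{LY}. Let $X$ be a right process on a separable
metrizable Radon space $E$, with cemetery $\Delta$, life time $\zeta$, semigroup
$(P_t)$ and resolvent $(U^\alpha)$. Let $m$ be a $\sigma$-finite measure on $E$,
and write $(\cdot,\cdot)$ for the inner product of $L^2:=L^2(E,m)$. A hat denotes
an adjoint operator.

\begin{hypothesis}\label{HYP}
$(P_t)$ acts on $L^2$ as a strongly continuous contraction semigroup, with
generator $L$. The form $\cE(u,v):=(u,-Lv)$ satisfies the \emph{sector condition}
\[
 |\cE_1(u,v)|\le K\,\cE_1(u,u)^{1/2}\,\cE_1(v,v)^{1/2},
 \qquad \cE_\alpha:=\cE+\alpha(\cdot,\cdot).
\]
Its closure $(\cE,\cF)$ is a quasi-regular semi-Dirichlet form, and $X$ is an
$m$-tight, $m$-standard process properly associated with it.
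\end{hypothesis}

The last sentence is part of the standing framework of \cite{LY}, where it is
taken from \cite{Fi}. We put $\|u\|_\cF:=\cE_1(u,u)^{1/2}$. Elements of $\cF$ are
always taken quasi-continuous (q.c.), and q.e.\ stands for quasi-everywhere.

Let $M$ be an exact multiplicative functional of $X$, $E_M$ its set of permanent
points, and $X^M$ the subprocess. Let $\nu=\nu_{\bar M}$ be the bivariate Revuz
measure of $\bar M:=1-M$, with marginals $\nu^1$ and $\nu^2$. Write
$(u\otimes v)(x,y):=u(x)v(y)$ and
\[
 \cF_{E_M}:=\{u\in\cF: u=0\text{ q.e.\ on }E\setminus E_M\}.
\]
The main theorem of \cite{LY} (Theorem~4.7 there) assumes that
\begin{equation}\label{LYH}
 \cE_{\lambda_0}(u,u)\ge c\int(u(x)-u(y))^2\,\nu(dx\,dy),\qquad u\in\cF,
\end{equation}
for some $\lambda_0\ge0$ and $c>\frac14$. It concludes that $X^M$ satisfies the
sector condition and is properly associated with the quasi-regular form
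$\cE(u,v)+\nu(u\otimes v)$ on the domain
\begin{equation}\label{LYD}
 \cF_{E_M}\cap L^2(E_M,\nu^1+\nu^2).
\end{equation}
Its proof passes to a transient process in weak duality, invokes the structure
theorem for multiplicative functionals, and computes $\nu$ from a L\'evy system.
The killing is then carried out in three stages: at the exit from $E_M$, at a
terminal time, and by a non-vanishing functional. The first stage rests on
\cite[Theorem~5.10]{Fi}. The second needs an approximation of the terminal time
and the dual process.

Our purpose is to treat every $M$ in one step, and without \eqref{LYH}. We shall
prove that the form of $X^M$ is always
\begin{equation}\label{FORM}
\begin{aligned}
 \cF^M&:=\{u\in\cF_{E_M}:\nu(|u|\otimes|u|)<\infty\},\\
 \cE^M(u,v)&:=\cE(u,v)+\nu(u\otimes v).
\end{aligned}
\end{equation}
If \eqref{LYH} holds with any $c>0$, then $\cF^M$ is plainly the space
\eqref{LYD}. In general it can be larger.

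There are two ingredients. The first is the identity \eqref{ID}, a consequence of
the Markov property and Fubini's theorem. With one choice of weight it constructs
$\nu$, and with another it identifies the co-resolvent of $X^M$. The second is
the inequality $\cE^M(u^+,u^-)\le0$. It reduces all estimates to non-negative
functions, on which the perturbation is non-negative. Apart from the definitions
of exactness and of the subprocess, we use only the general facts listed in the
appendix, none of which concerns killing or additive functionals.

Several ideas come from earlier work. The Fatou argument comparing two
coexcessive functions is that of \cite[Theorem~3.2]{LY}, in the tradition of
Revuz \cite{Re}; we use moving averages in place of Riemann sums. The comparison
of approximating forms in Lemma~\ref{RES} appears in \cite[Lemma~4.3]{LY}, and
Proposition~\ref{REV} is a duality-free version of the Revuz formula for
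subprocesses in \cite{Yi}. The use of $u^\pm$ is the Beurling-Deny criterion for
positivity; see \cite[Chapter~2]{Ou}. The compact sets in the proof of
quasi-regularity are chosen as for the part process in \cite{LY2}. That paper,
which also kills in stages, and \cite{ACD} represent a form that is already
known to be dominated by another one. Gl\"uck \cite{Gl} proved that analyticity
of positive semigroups is inherited under domination, but analyticity alone does
not imply the sector condition.

In \S\ref{SUB} we show that the resolvent and co-resolvent of $X^M$ take values
in $\cF_{E_M}$. The measure $\nu$ is constructed in \S\ref{BRM}, where the Revuz
formula is also proved. The main result is Theorem~\ref{MAIN} in \S\ref{FK}, and
Example~\ref{EX} shows that \eqref{LYD} is not the domain in general.

\section{The subprocess and its resolvent}\label{SUB}

A \emph{multiplicative functional} $M$ is an adapted, decreasing, right
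continuous process with values in $[0,1]$ such that
$M_{t+s}=M_t\cdot M_s\circ\theta_t$ a.s. It is \emph{exact} if
$M_{t-s_n}\circ\theta_{s_n}\to M_t$ a.s.\ whenever $t>0$ and $s_n\downarrow0$. We
fix an exact $M$, with $M_t=0$ for $t\ge\zeta$, and put
$E_M:=\{x:P^x(M_0=1)=1\}$. The subprocess $X^M$ is a right process on $E_M$
\cite[(61.5)]{Sh88}, with semigroup and resolvent
\[
 Q_tf(x):=E^x[f(X_t)M_t],\qquad
 V^\alpha f:=\int_0^\infty e^{-\alpha t}Q_tf\,dt .
\]
Functions on $E$ are extended by $f(\Delta)=0$. Since $M_0=1_{E_M}(X_0)$ a.s., we
have $Q_tf=1_{E_M}Q_t(1_{E_M}f)$. We regard $L^2(E_M):=L^2(E_M,m|_{E_M})$ as a
subspace of $L^2$. Exactness will be used only through
\begin{equation}\label{EXACT}
 P_sQ_{t-s}f(x)=E^x[f(X_t)\,M_{t-s}\circ\theta_s]\longrightarrow Q_tf(x)
 \quad\text{as }s\downarrow0,
\end{equation}
which holds whenever $P_t|f|(x)<\infty$.

\begin{lemma}\label{SG}
$(Q_t)$ is a strongly continuous contraction semigroup on $L^2(E_M)$.
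\end{lemma}

\begin{proof}
It is contractive because $|Q_tf|\le P_t|f|$. For bounded $f\in L^2(E_M)$ put
$\varepsilon_t(x):=\|f\|_\infty1_{E_M}(x)E^x[1-M_t]$, which tends to $0$
pointwise as $t\downarrow0$. Then
\[
 |1_{E_M}P_tf-Q_tf|\le(P_t|f|)\wedge\varepsilon_t
 \le\big|P_t|f|-|f|\big|+|f|\wedge\varepsilon_t\to0\quad\text{in }L^2 .
\]
Hence $Q_tf\to f$ in $L^2$, and such $f$ are dense.
\end{proof}

\begin{lemma}\label{RES}
Let $0\le f\in L^2(E_M)$ and $\alpha>0$. Then $V^\alpha f$ is q.c., and both
$V^\alpha f$ and $\hat V^1f$ belong to $\cF_{E_M}$.
\end{lemma}

\begin{proof}
Put $w:=V^\alpha f\ge0$. As $t\downarrow0$,
\[
 t^{-1}(w,w-P_tw)\le t^{-1}(w,w-Q_tw)\to(w,f-\alpha w).
\]
By (A1), $w\in\cF$ and
\begin{equation}\label{EN}
 \cE(w,w)\le(w,f-\alpha w).
\end{equation}
As $s\downarrow0$, the q.c.\ functions
$e^{-\alpha s}P_sw=\int_s^\infty e^{-\alpha t}P_sQ_{t-s}f\,dt$ converge to $w$ in
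$\cF$ by (A2). By \eqref{EXACT} they also converge to $w$ wherever
$U^\alpha f<\infty$, hence q.e. So $w$ is q.c.\ by (A5), and it vanishes off
$E_M$.

Now put $h:=\hat V^1f\ge0$ and $w_\beta:=\beta V^\beta h\in\cF_{E_M}$. By
\eqref{EN} and the resolvent equation,
\[
 \cE(w_\beta,w_\beta)\le\beta(w_\beta,h-w_\beta)\le\beta(h,h-w_\beta)
 =(\beta\hat V^\beta(f-h),h)\le\|f-h\|_2\|h\|_2 .
\]
Since $w_\beta\to h$ in $L^2$ as $\beta\to\infty$, and $\cF_{E_M}$ is a closed
subspace of $\cF$ by (A5), it follows from (A3) that $h\in\cF_{E_M}$.
\end{proof}

From now on we fix a bounded, strictly positive $f_0\in L^2$ and put
\[
 k:=V^1f_0 .
\]
This function is bounded and q.c., it belongs to $\cF_{E_M}$, and $\{k>0\}=E_M$.

\section{Bivariate Revuz measure}\label{BRM}

\subsection{Existence and uniqueness}

For a Borel function $F\ge0$ on $E\times E$ define
\[
 A^F_t:=\int_{(0,t]}F(X_{s-},X_s)\,d\bar M_s ,
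\]
the integrand being $0$ unless $s<\zeta$ and $X_{s-}$ exists in $E$. In this
section $v$ denotes either a non-negative q.c.\ function, with $v(\Delta)=0$, or
the constant $1$ on $E\cup\{\Delta\}$. For $\delta>0$ put
\[
 R_\delta(F,v)(x):=\delta^{-1}E^x[v(X_\delta)A^F_\delta].
\]
In particular, for q.c.\ $v\ge0$ in $L^2$,
\begin{equation}\label{R1}
 R_\delta(1,v)=\delta^{-1}1_{E_M}(P_\delta v-Q_\delta v)\quad m\text{-a.e.}
\end{equation}

\begin{lemma}\label{AVG}
Let $g\ge0$ be measurable, $\phi\ge0$ q.c., and $\rho\ge0$ a left continuous
function on $[0,\infty)$. Then
\begin{equation}\label{ID}
 \int_0^\infty\rho(r)\,\big(g,Q_r[\phi R_\delta(F,v)]\big)\,dr
 =E^{g\cdot m}\int_{(0,\infty)}Y^\delta_s\,dA^F_s ,
\end{equation}
where
\[
 Y^\delta_s:=\frac1\delta\int_{(s-\delta)^+}^s\rho(r)\phi(X_r)v(X_{r+\delta})\,dr .
\]
Moreover, $P^m$-a.s., $Y^\delta_s\to\rho(s)\phi(X_{s-})v(X_s)$ as
$\delta\downarrow0$ for all $0<s<\zeta$.
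\end{lemma}

\begin{proof}
Multiplicativity gives
$M_r\cdot A^F_\delta\circ\theta_r=\int_{(r,r+\delta]}dA^F_s$. Hence, by the
Markov property,
\[
 Q_r[\phi R_\delta(F,v)](x)
 =\frac1\delta E^x\Big[\phi(X_r)v(X_{r+\delta})\int_{(r,r+\delta]}dA^F_s\Big].
\]
Integrate against $\rho(r)\,dr\,g(x)\,m(dx)$ and use Fubini's theorem. The last
assertion follows from (A6), because $s-\delta<r<s<r+\delta<s+\delta$ in the
integral defining $Y^\delta_s$.
\end{proof}

Let $\cH$ be the class of q.c., q.e.\ strictly positive functions $H\in L^2$
which are \emph{$\gamma$-coexcessive} for some $\gamma\ge0$, meaning that
$\hat P_tH\le e^{\gamma t}H$ for all $t>0$. It contains $H=\hat U^1f$ whenever
$f_0\le f\in L^2$. Indeed, the functions $\hat U^1g$ with $|g|\le f_0$ span a
dense subspace of $\cF$ and vanish q.e.\ on $\{H=0\}$. Hence so does
$U^1f_0\in\cF$, which is positive everywhere.

\begin{theorem}\label{EXIST}
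There is a unique measure $\nu$ on $E\times E$, whose marginals charge no
exceptional set, such that
\begin{equation}\label{DEF}
 \int H(x)F(x,y)\,\nu(dx\,dy)=\lim_{t\downarrow0}\frac1tE^{H\cdot m}[A^F_t]
\end{equation}
for all $H\in\cH$ and Borel $F\ge0$. For every q.c.\ $u\ge0$ it satisfies
\begin{equation}\label{FATOU}
 \int u(x)v(y)F(x,y)\,\nu(dx\,dy)\le\liminf_{\delta\downarrow0}\,(u,R_\delta(F,v)).
\end{equation}
\end{theorem}

\begin{proof}
Let $H\in\cH$ be $\gamma$-coexcessive. Take $g=H$, $\phi=u/H$ and
$\rho=1_{[0,t]}$ in \eqref{ID}. Since $(H,Q_r\psi)\le e^{\gamma t}(H,\psi)$ for
$\psi\ge0$ and $r\le t$, the left side is at most
$te^{\gamma t}(u,R_\delta(F,v))$. Fatou's lemma on the right side gives
\begin{equation}\label{FT}
 \frac{e^{-\gamma t}}{t}E^{H\cdot m}\int_{(0,t]}\frac uH(X_{s-})\,v(X_s)\,dA^F_s
 \le\liminf_{\delta\downarrow0}\,(u,R_\delta(F,v)).
\end{equation}
Write $I_t:=t^{-1}E^{H\cdot m}[A^F_t]$. For $u=H$ and $v=1$, \eqref{FT} reads
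$e^{-\gamma t}I_t\le\liminf_{\delta\downarrow0}I_\delta$. Therefore
\[
 \nu_H(F):=\lim_{t\downarrow0}I_t=\sup_{t>0}e^{-\gamma t}I_t
\]
exists in $[0,\infty]$. As a limit $\nu_H$ is additive, and as a supremum it
commutes with increasing limits, so it is a measure. Its marginals charge no
exceptional set, by (A6).

Letting $t\downarrow0$ in \eqref{FT} proves \eqref{FATOU} for the measure
$H(x)^{-1}\nu_H$. Taking there $u=H'\in\cH$ and $v=1$, we get
$H(x)^{-1}\nu_H\le H'(x)^{-1}\nu_{H'}$. By symmetry this measure does not depend
on $H$, and we call it $\nu$. Uniqueness is clear from \eqref{DEF}.
\end{proof}

Formula \eqref{DEF} is the one by which $\nu_{\bar M}$ is defined in
\cite[\S3.1]{LY}, so $\nu=\nu_{\bar M}$. From \eqref{R1} and \eqref{FATOU} we
obtain, for non-negative $u,v\in\cF$,
\begin{equation}\label{LOW}
 \nu(u\otimes v)\le\liminf_{\delta\downarrow0}\,\delta^{-1}(u,P_\delta v-Q_\delta v).
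\end{equation}

\subsection{The Revuz formula}

\begin{proposition}\label{REV}
Let $0\le g\in L^2(E_M)$ be integrable and put $h:=\hat V^1g$. Then
\begin{equation}\label{KEY}
 \cE_1(h,v)+\nu(h\otimes v)=(g,v),\qquad 0\le v\in\cF_{E_M}.
\end{equation}
\end{proposition}

\begin{proof}
Define a finite measure on $E\times E$ by
$\mu(F):=E^{g\cdot m}\int_{(0,\infty)}e^{-s}\,dA^F_s$. Its marginals charge no
exceptional set, by (A6). Take $\phi=1$ and $\rho(r)=e^{-r}$ in \eqref{ID}. For
bounded $F$ and $v$, dominated convergence gives
\begin{equation}\label{MU}
 \lim_{\delta\downarrow0}\,(h,R_\delta(F,v))=\int v(y)F(x,y)\,\mu(dx\,dy).
\end{equation}
We use this once with $F=1$ and once with $v=1$.

Let $0\le v\in\cF_{E_M}$ be bounded. With $F=1$, \eqref{R1} and (A1) yield
\begin{equation}\label{MU1}
 \mu(1\otimes v)
 =\lim_{\delta\downarrow0}\frac{(h-\hat Q_\delta h,v)-(h,v-P_\delta v)}{\delta}
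 =(g-h,v)-\cE(h,v).
\end{equation}

Next put $H:=\hat U^1(g+f_0)\in\cH$, so that $0\le h\le H$. Let $F\ge0$ be
bounded with $\int H(x)F\,d\nu<\infty$. Apply \eqref{FATOU}, with the constant
$1$ in place of $v$, to $u=h$ and to $u=H-h$. By \eqref{MU} and \eqref{DEF},
\[
 \int h(x)F\,d\nu\le\mu(F),\qquad
 \int(H-h)(x)F\,d\nu\le\int H(x)F\,d\nu-\mu(F).
\]
Hence $\mu(F)=\int h(x)F\,d\nu$. This applies to $F=1\otimes(v\wedge nk)$,
because by \eqref{LOW}
\[
 \nu(H\otimes k)\le\lim_{\delta\downarrow0}
 \frac{(H,k-Q_\delta k)-(H,k-P_\delta k)}{\delta}
 =(H,1_{E_M}f_0-k)-\cE(H,k)<\infty .
\]
Since $v\wedge nk\uparrow v$ q.e., we get $\mu(1\otimes v)=\nu(h\otimes v)$.
Together with \eqref{MU1} this proves \eqref{KEY} for bounded $v$. For general
$v$, apply it to $v\wedge n$, which increases to $v$ and converges weakly in
$\cF$ by (A3) and (A4).
\end{proof}

\section{Feynman-Kac formula}\label{FK}

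Let $\cF^M$ and $\cE^M$ be given by \eqref{FORM}, and write
$q(u):=\cE^M_1(u,u)$. By definition, if $u\in\cF$ and $|u|\le|v|$ for some
$v\in\cF^M$, then $u\in\cF^M$.

\begin{lemma}\label{CLOSED}
$\cF^M$ is a linear space on which $\cE^M$ is well defined and non-negative
definite. It is complete in the norm $q^{1/2}$, and for $u,v\in\cF^M$,
\begin{gather}
 \max\big\{\tfrac12\|u\|_\cF^2,\ \nu(|u|\otimes|u|)\big\}\le q(u)
 \le\|u\|_\cF^2+\nu(|u|\otimes|u|),\label{NORM}\\
 |\cE^M_1(u,v)|\le(2K+4)\,q(u)^{1/2}q(v)^{1/2}.\label{SECT}
\end{gather}
\end{lemma}

\begin{proof}
Let $d\in\cF$. Since $(d^+,d^-)=0$, \eqref{LOW} and (A1) give
\begin{equation}\label{PM}
 \nu(d^+\otimes d^-)\le\lim_{\delta\downarrow0}\delta^{-1}(d^+,P_\delta d^-)
 =-\cE(d^+,d^-)<\infty ,
\end{equation}
and likewise with $d^+$ and $d^-$ interchanged. For $u,v\in\cF^M$ put
$w:=|u|+|v|$ and $d:=|u|-|v|$. By the parallelogram identity,
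\[
 w\otimes w\le2|u|\otimes|u|+2|v|\otimes|v|+d^+\otimes d^-+d^-\otimes d^+ .
\]
Thus $w\in\cF^M$. Consequently $u+v\in\cF^M$ and $u\otimes v$ is
$\nu$-integrable.

By \eqref{PM}, $\cE^M(u^+,u^-)\le0$ and $\cE^M(u^-,u^+)\le0$. Expanding
$u=u^+-u^-$ and $|u|=u^++u^-$, we find $\cE^M(u,u)\ge\cE^M(|u|,|u|)\ge0$ and
\[
 q(u)\ge q(u^+)+q(u^-)\ge q(|u|).
\]
The middle term is at least
$\|u^+\|_\cF^2+\|u^-\|_\cF^2\ge\frac12\|u\|_\cF^2$, and the last term is at least
$\nu(|u|\otimes|u|)$. This proves \eqref{NORM}, whose upper bound is obvious.

For \eqref{SECT} we may assume $q(u)=q(v)=1$. Then $|\cE_1(u,v)|\le2K$ by
\eqref{NORM}, and
\[
 |\nu(u\otimes v)|\le\nu(w\otimes w)\le q(w)\le2q(|u|)+2q(|v|)\le4 .
\]

Finally let $(u_n)$ be a $q$-Cauchy sequence. By \eqref{NORM} it converges in
$\cF$ to some $u\in\cF_{E_M}$, and a subsequence converges q.e. Fatou's lemma
gives
\[
 \nu(|u-u_n|\otimes|u-u_n|)\le\sup_{j\ge n}q(u_j-u_n)\to0 .
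\]
Hence $u\in\cF^M$, and $q(u-u_n)\to0$ by \eqref{NORM}.
\end{proof}

\begin{theorem}\label{MAIN}
Let $X$ satisfy Hypothesis~\ref{HYP} and let $M$ be any exact multiplicative
functional of $X$.
\begin{enumerate}
\item The subprocess $X^M$ satisfies the sector condition, and its
semi-Dirichlet form on $L^2(E_M)$ is the form $(\cE^M,\cF^M)$ of \eqref{FORM}.
\item This form is quasi-regular, and $X^M$ is properly associated with it.
\item If \eqref{LYH} holds for some $\lambda_0\ge0$ and $c>0$, then
$\cF^M=\cF_{E_M}\cap L^2(E_M,\nu^1+\nu^2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $g$ and $h=\hat V^1g$ be as in Proposition~\ref{REV}. Taking $v=h$ in
\eqref{KEY} shows that $h\in\cF^M$. Taking positive and negative parts then gives
\[
 \cE^M_1(\hat V^1g,v)=(g,v),\qquad v\in\cF^M .
\]
These $g$ span a dense subspace of $L^2(E_M)$, and by Lemma~\ref{SG} so do the
functions $\hat V^1g$. Thus $\cF^M$ is dense, and by Lemma~\ref{CLOSED},
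$(\cE^M,\cF^M)$ is a coercive closed form whose co-resolvent of order $1$ is
$\hat V^1$. A generator is determined by its resolvent at one point, so the
semigroup of this form is $(Q_t)$. In particular \eqref{SECT} is the sector
condition for $X^M$. The form is semi-Dirichlet because $(Q_t)$ is sub-Markovian.

(2) Any $\cE$-nest can be shrunk to an $\cE$-nest $(F_n)$ of compact sets on
which $k$ is continuous. We claim that the compact subsets
$C_n:=F_n\cap\{k\ge1/n\}$ of $E_M$ form an $\cE^M$-nest. The functions $u=V^1f$
with $0\le f\le f_0$ span a dense subspace of $\cF^M$, so it suffices to
approximate such a $u$. Choose $u_j\to u$ in $\cF$, with $u_j=0$ a.e.\ off some
$F_{n_j}$, $n_j\ge j$, and put
\[
 w_j:=(u_j\wedge u-1/j)^+ .
\]
Then $0\le w_j\le u\le k$, $w_j=0$ a.e.\ off $C_{n_j}$, and $w_j\to u$ in $L^2$.
The sequence is bounded in $\cF$ by (A4), hence in $\cF^M$ by \eqref{NORM}. By
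(A3) it converges weakly to $u$ in $\cF^M$. Since the weak and strong closures of
a subspace agree, the claim follows.

So there is an $\cE^M$-nest of compact sets. Moreover, on $E_M$,
$\cE$-exceptional sets are $\cE^M$-exceptional and $\cE$-q.c.\ functions are
$\cE^M$-q.c. In particular every element of $\cF^M$ is $\cE^M$-q.c. If countably
many $v_i\in\cF$ separate the points of $E\setminus N$, with $N$ exceptional,
then the functions $(v_i\wedge nk)\vee(-nk)\in\cF^M$, $i,n\ge1$, separate those
of $E_M\setminus N$. Hence $(\cE^M,\cF^M)$ is quasi-regular.

Let $f\in L^2(E_M)$, $t>0$ and $s\downarrow0$. By (A2), $Q_{t-s}f\to Q_tf$ in
$\cF^M$, hence in $\cF$. By (A2) again, the q.c.\ functions $P_sQ_{t-s}f$
converge to $Q_tf$ in $\cF$, and by \eqref{EXACT} they do so q.e. Thus $Q_tf$ is
$\cE$-q.c.\ by (A5), and therefore $\cE^M$-q.c. This is proper association.

(3) Under \eqref{LYH}, $(u(x)-u(y))^2$ is $\nu$-integrable for every $u\in\cF$.
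It remains to integrate
\[
 2|u(x)u(y)|\le u(x)^2+u(y)^2\le(u(x)-u(y))^2+2|u(x)u(y)| .\qedhere
\]
\end{proof}

\begin{remark}
(1) The form \eqref{FORM} depends only on the restriction of $\nu$ to
$E_M\times E_M$. The theorem therefore remains true, with the same proof of (3),
if $\nu$ is replaced by this restriction in \eqref{LYH} and \eqref{LYD}.

(2) When $M_t>0$ for all $t<\zeta$, the formula is stated in
\cite[Theorem~4.4]{LY} with the bivariate Revuz measure of the Stieltjes
logarithm, $d[M]_s=d\bar M_s/M_{s-}$. This measure is again $\nu$. Indeed, put
$B^F_t:=\int_{(0,t]}M_{s-}^{-1}\,dA^F_s\ge A^F_t$. If $Q_r$ is replaced by $P_r$
in \eqref{ID}, the factor $M_r^{-1}$ appears in the integral defining
$Y^\delta_s$. The proof of \eqref{FT} then gives
$t^{-1}E^{H\cdot m}[B^F_t]\le e^{\gamma t}\nu_H(F)$, so \eqref{DEF} holds with
$B^F$ in place of $A^F$.
\end{remark}

We end with an example in which \eqref{LYH} fails for every $c>0$ and
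\eqref{LYD} is not the domain.

\begin{example}\label{EX}
Let $E=\{a_n,b_n:n\ge1\}$ be discrete, with counting measure $m$. From $a_n$ the
process jumps to $b_n$ at rate $n$ and dies at rate $n^2-n$. At $b_n$ it dies at
rate $1$. Then
\[
 \cE(u,v)=\sum_n\big(n^2u(a_n)v(a_n)-n\,u(a_n)v(b_n)+u(b_n)v(b_n)\big).
\]
With $\|u\|_*^2:=\sum_n(n^2u(a_n)^2+u(b_n)^2)$ we have
$\cE(u,u)\ge\frac12\|u\|_*^2$ and $|\cE(u,v)|\le2\|u\|_*\|v\|_*$. So
Hypothesis~\ref{HYP} holds, and $\cF=\{u:\|u\|_*<\infty\}$.

Let $M$ kill the process at its first jump. Then $E_M=E$, and \eqref{DEF} gives
$\nu=\sum_nn\,\delta_{(a_n,b_n)}$. Since $\nu(|u|\otimes|u|)\le\|u\|_*^2$, we have
$\cF^M=\cF$. But the function with $u(a_n)=0$ and $u(b_n)=1/n$ belongs to $\cF$,
while
\[
 \int(u(x)-u(y))^2\,\nu(dx\,dy)=\int u^2\,d\nu^2=\sum_n\frac1n=\infty .
\]
\end{example}

\appendix

\section{Facts on semi-Dirichlet forms}

A \emph{coercive closed form} is a densely defined, non-negative definite
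bilinear form $(\cE,\cF)$ which satisfies the sector condition and whose domain
is complete in $\|\cdot\|_\cF$. It determines a strongly continuous contraction
semigroup $(T_t)$, whose resolvent and co-resolvent have dense range in $\cF$ and
are characterized by
\[
 \cE_\alpha(v,G_\alpha f)=(v,f)=\cE_\alpha(\hat G_\alpha f,v),\qquad v\in\cF .
\]
It is a \emph{semi-Dirichlet form} if $(T_t)$ is sub-Markovian. The next three
facts hold for every coercive closed form; see \cite{AFRS},
\cite[Chapter~1]{Ou} and \cite[Chapter~I]{MR}.

\begin{itemize}
\item[(A1)] A function $u\in L^2$ belongs to $\cF$ if and only if
$\limsup_{t\downarrow0}t^{-1}(u,u-T_tu)$ is finite. For $u,v\in\cF$,
$t^{-1}(u,v-T_tv)\to\cE(u,v)$ as $t\downarrow0$.
\item[(A2)] $T_t$ maps $L^2$ into $\cF$ for $t>0$, and $(T_t)$ restricts to a
strongly continuous semigroup on $\cF$.
\item[(A3)] If $(u_n)$ is bounded in $\cF$ and $u_n\to u$ in $L^2$, then
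$u\in\cF$ and $u_n\to u$ weakly in $\cF$.
\end{itemize}

For a semi-Dirichlet form, $u\in\cF$ and $a>0$, the functions $u^+$ and
$u\wedge a$ belong to $\cF$, with $\cE(u^+,u^-)\le0$ and
$\cE(u-u\wedge a,u\wedge a)\ge0$; see \cite[\S2]{MOR}, where the two arguments of
$\cE$ are written in the opposite order. Consequently:

\begin{itemize}
\item[(A4)] $\|u^+\|_\cF\le\|u\|_\cF$ and $\|u\wedge a\|_\cF\le K\|u\|_\cF$.
\end{itemize}

An increasing sequence of closed sets $(F_n)$ is a \emph{nest} if the elements of
$\cF$ vanishing a.e.\ off some $F_n$ are dense in $\cF$. The termwise
intersection of two nests is a nest. A set is \emph{exceptional} if it misses
every member of some nest. A function is \emph{quasi-continuous} if its
restriction to every member of some nest is finite and continuous. The form is
\emph{quasi-regular} if there is a nest of compact sets, a dense set of elements
of $\cF$ have q.c.\ versions, and countably many q.c.\ elements of $\cF$ separate
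the points outside an exceptional set. A right process is \emph{properly
associated} with the form if $P_tf$ is a q.c.\ version of $T_tf$ for all $t>0$
and $f\in L^2$. In that case $U^\alpha f$ is q.c.\ as well. Under
Hypothesis~\ref{HYP} the following hold; see \cite[\S\S2--3]{MOR} and \cite{Fi}.

\begin{itemize}
\item[(A5)] Every element of $\cF$ has a q.c.\ version, which may be taken Borel.
A q.c.\ function which is non-negative a.e.\ is non-negative q.e. If $u_n\to u$
in $\cF$, then the q.c.\ versions converge q.e.\ along a subsequence.
\item[(A6)] Let $u$ be q.c.\ and $N$ exceptional. Then $P^m$-a.s., for all
$0<s<\zeta$, the limit $X_{s-}$ exists in $E$, neither $X_{s-}$ nor $X_s$ lies in
$N$, and $u(X_r)$ tends to $u(X_{s-})$ as $r\uparrow s$ and to $u(X_s)$ as
$r\downarrow s$.
\end{itemize}

\end{document}
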